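\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[Quasihomogeneous Fano manifolds]{Quasihomogeneous Fano Manifolds of Picard Number One beyond Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
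We classify the smooth quasihomogeneous complex projective varieties of Picard number one in dimensions four and five, with no restriction on the linear group which acts. There are nine of them, and none has index one. In dimension six, index one does occur. We show that the space $SO_4/A_5$ of regular simplices has a smooth equivariant compactification of Picard number one, index one and degree $9508$. This is a six-dimensional counterpart of the Mukai--Umemura threefold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Call a complex projective variety $X$ \emph{quasihomogeneous} if a connected linear algebraic group $G$ acts on it with a dense orbit. Among the outputs of the equivariant minimal model program, those of Picard number one are the ones for which no fibration is available. If such an $X$ is smooth, it is a Fano manifold with $\Pic X=\Z H$ and $-K_X=\iota H$. The positive integer $\iota$ is its \emph{index}, and $H^{\dim X}$ is its \emph{degree}.

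Kebekus \cite{K00} classified the three-dimensional relatively minimal models for non-solvable $G$. The smooth ones of Picard number one are the four compactifications of quotients of $SL_2$ studied by Mukai and Umemura \cite{MU}: $\PP^3$, the quadric $Q^3$, $V_5$ and $V^S_{22}$. The last is a compactification of $SO_3/A_5$ and has index one. We know of no other quasihomogeneous manifold of Picard number one and index one in the literature. Here we determine how this list continues in dimensions four and five, and in which dimension index one next occurs.

The following varieties appear, besides projective spaces and quadrics.
\begin{itemize}
\item The smooth linear sections $W^4$ and $W^5$ of $\Gr(2,5)$ of dimension four and five. They are quasihomogeneous by \cite{PV}.
\item The five-dimensional adjoint variety of $G_2$, and its hyperplane section $V^s_{18}$. By Prokhorov and Zaidenberg \cite{PZ}, $V^s_{18}$ is quasihomogeneous under $GL_2$, and it is the only Mukai fourfold of degree $18$ on which $SL_2$ acts non-trivially.
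\item The smooth hyperplane section of the Lagrangian Grassmannian $\LG(3,6)$, which compactifies $SL_3/SO_3$. We also meet certain four-dimensional sections $X_\Lambda$ of $\LG(3,6)$, indexed by pencils of binary cubics; see example~\ref{ex:cubics}.
\item Two new sixfolds $X_5$ and $X_4$, attached to the icosahedron and the octahedron. They are constructed in section~\ref{sec:six}.
\end{itemize}

\begin{thm}\label{thm:class}
Let $X$ be a smooth quasihomogeneous projective variety of Picard number one.
\begin{itemize}
\item If $\dim X=4$, then $X$ is $\PP^4$, $Q^4$, $W^4$ or $V^s_{18}$.
\item If $\dim X=5$, then $X$ is $\PP^5$, $Q^5$, $W^5$, the smooth hyperplane section of $\LG(3,6)$, or the adjoint variety of $G_2$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:six}
There are smooth projective sixfolds $X_5$ and $X_4$ of Picard number one, quasihomogeneous under $SO_4$, with the following invariants.
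\[
\begin{array}{c|cccc}
 &\text{open orbit}&\text{index}&\text{degree}&b_0,b_2,\dots,b_{12}\\ \hline
X_5&SO_4/A_5&1&9508&1,1,3,6,3,1,1\\
X_4&SO_4/S_4&2&398&1,1,2,4,2,1,1
\end{array}
\]
Both are covered by open subsets isomorphic to $\C^6$, and on both $H$ is globally generated.
\end{thm}

Here $A_5$ is the rotation group of a regular simplex in four-space. By the theorems of Bertini and Lefschetz, a general member of $|H|$ on $X_4$ is a Fano fivefold of Picard number one, index one and degree $398$. We do not claim a classification in dimension six.

The proof of theorem~\ref{thm:class} can also be organized by the type of $G$. Solvable groups, which are excluded in \cite{K00}, are handled by a statement valid in all dimensions.

\begin{thm}\label{thm:solv}
Let $X$ be a smooth projective variety of Picard number one and dimension at least two. If a connected solvable linear algebraic group acts on $X$ with a dense orbit, then $\iota\geq3$.
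\end{thm}

For non-solvable groups acting on fourfolds, the dense orbit is not needed.

\begin{thm}\label{thm:four}
Let $X$ be a smooth projective fourfold of Picard number one such that $\Aut^0(X)$ is not solvable. Then $X$ is $\PP^4$, $Q^4$, $W^4$, $V^s_{18}$, or one of the $X_\Lambda$. In the last case $\Aut^0(X)\cong PGL_2$.
\end{thm}

The difficulty is that Fano manifolds of dimension $n\ge4$ are classified only for $\iota\geq n-2$. Earlier work therefore fixes the group, the index or the type of the action. Fourfolds with an action of $SL_3$ are studied in \cite{And}, and those with a semi-free action of $\C^*$ in \cite{Lin}. For compactifications of vector groups, Hassett and Tschinkel \cite{HT} proved $\iota\geq2$, and Fu and Montero \cite{FM} classified the case $\iota\geq n-2$. The closest known relative of our sixfolds is the variety of polar simplices of a quadric surface \cite{RS}, which has index two and degree $310$. Quasihomogeneous examples built from spin representations are found in \cite{FrM}.

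Our construction uses the description of embeddings by invariant valuations due to Luna and Vust \cite{LV}, and an elementary case of the local structure theorem \cite{BLV}. The underlying action of $A_5$ on $\PP^1\times\PP^1$ is the one used by Klein and Gordan to solve the quintic \cite{Kl}.

Throughout, $V_j$ is the simple $SL_2$-module of dimension $j+1$.

\section{Models of dimension six}\label{sec:six}

We construct $X_5$ and $X_4$ together.

\begin{notation}
Let $k\in\{5,4\}$ and set
\[
\delta=6-k,\qquad N=2k,\qquad M=N/\delta,\qquad \zeta=e^{2\pi i/N}.
\]
Let $\Gamma_0\subset SL_2(\mathbb{Q}(\zeta))$ be the binary icosahedral group if $k=5$ and the binary octahedral group if $k=4$. We use Klein's normal form, so that $\Gamma_0$ contains $\operatorname{diag}(\zeta,\zeta^{-1})$ and an antidiagonal matrix. Write $\gamma\mapsto\gamma'$ for the Galois automorphism $\zeta\mapsto\zeta^3$, and put
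\begin{gather*}
G=SL_2\times SL_2,\qquad \Gamma=\{(\gamma,\gamma'):\gamma\in\Gamma_0\},\\
\lambda(\tau)=\bigl(\operatorname{diag}(\tau,\tau^{-1}),\operatorname{diag}(\tau^3,\tau^{-3})\bigr).
\end{gather*}
Then $\lambda(\zeta)\in\Gamma$. The character group of $\Gamma$ has order $\delta$, and its generator $\chi$ satisfies $\chi(\lambda(\zeta))=\zeta^M$. Dividing by $(-1,-1)$ identifies $G/\Gamma$ with $SO_4/A_5$, respectively $SO_4/S_4$.
\end{notation}

\subsection{The Construction of the Graded Ring}

For $0\neq\varphi\in\C[G]$, let $\wt\varphi$ be the largest exponent of $\tau$ in $\varphi(g\lambda(\tau))\in\C[G][\tau^{\pm1}]$. Then $-\wt$ extends to a valuation of $\C(G)$ which is invariant under left translations. Set
\[
R_d=\{\varphi\in\C[G]:\ \varphi(g\gamma)=\chi(\gamma)^d\varphi(g)\text{ for }\gamma\in\Gamma,\ \ \wt\varphi\leq Md\}.
\]
The group $G$ acts on the graded domain $R=\bigoplus_{d\ge0}R_d$ by left translations.

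\begin{lem}\label{lem:positive}
If $\varphi\in\C[G]$ is a non-constant $\Gamma$-semi-invariant, then $\wt\varphi$ is a positive multiple of $M$.
\end{lem}
\begin{proof}
The exponents of $\tau$ are multiples of $M$ because $\lambda(\zeta)\in\Gamma$. They are symmetric about zero because an element of $\Gamma$ inverts $\lambda$. If $\wt\varphi=0$, then $\varphi^2$ is right invariant under the closed subgroup generated by $\Gamma$ and $\lambda$. The Lie algebra of this subgroup surjects onto both factors, on which $\Gamma$ acts irreducibly. It is not the graph of an automorphism, since the two components of $\lambda$ are not conjugate. So the subgroup is $G$, and $\varphi$ is constant.
\end{proof}

Let $U\subset G$ be the upper unitriangular subgroup and $T=T_1\times T_2$ the diagonal torus. Then $\C[G]^U=\C[x_1,x_2,y_1,y_2]$, where $x$ and $y$ are the lower rows of the two matrices. The four variables have $\wt$ equal to $1,-1,3,-3$. By a \emph{form of type} $(a,b;d)$ we mean a non-zero element of $R_d^U$ of bidegree $(a,b)$ in $(x,y)$. To such a form we attach the number
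\[
m=a+3b-Md .
\]
Call a non-constant form with $d=1$ \emph{simple}. By lemma~\ref{lem:positive}, a simple form is not a product of two non-constant semi-invariants. Hence it is square-free, $\Gamma$ permutes its prime factors transitively, and it is coprime to every form which it does not divide.

Write $V_j'$ for the Galois conjugate of the $\Gamma_0$-module $V_j$. The rule $V_1\otimes V_j=V_{j+1}\oplus V_{j-1}$, applied on the McKay graph, gives
\begin{align*}
k=5:&\quad V_1'\subset V_{13},\quad V_3'\subset V_9,\quad V_4'\cong V_4,\quad V_0\subset V_{12},\quad V_2'\subset V_{10};\\
k=4:&\quad \chi\otimes V_1'\subset V_7,\quad \chi\otimes V_2'\subset V_4,\quad \chi\subset V_6 .
\end{align*}
These inclusions provide $\chi$-semi-invariants $p,q,r,f,g$ for $k=5$, and $q,r,f$ for $k=4$. Their $\wt$ is congruent to $M$ modulo $N$ and at most $a+3b<M+N$. So they are simple forms.

Let $[F,F']=F_{x_1}F'_{x_2}-F_{x_2}F'_{x_1}$, and let $h$ be the Hessian of $r$ with respect to $x$. These operations preserve semi-invariance and are additive in $d$. We obtain the following forms.
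\[
\begin{array}{c|cc}
k=5&\text{type}&m\\ \hline
p&(13,1;1)&6\\ q&(9,3;1)&8\\ r&(4,4;1)&6\\ f&(12,0;1)&2\\ g&(10,2;1)&6\\
{[p,f]}&(23,1;2)&6\\ {[q,r]}&(11,7;2)&12\\ h&(4,8;2)&8\\ {[r,h]}&(6,12;3)&12
\end{array}
\qquad\qquad
\begin{array}{c|cc}
k=4&\text{type}&m\\ \hline
q&(7,1;1)&6\\ r&(4,2;1)&6\\ f&(6,0;1)&2\\
{[q,f]}&(11,1;2)&6\\ {[q,r]}&(9,3;2)&10\\ h&(4,4;2)&8\\ {[r,h]}&(6,6;3)&12
\end{array}
\]
None of the simple forms listed has a factor depending on $y$ alone. For general $y$, each therefore has distinct roots in $x$, and no two share a root. Consequently $h$ and $[r,h]$ are non-zero, and the bracket of two different simple forms in the list is non-zero and coprime to both. We call $p,q,r$ (for $k=4$: $q,r$) the \emph{vertex forms}.

For two forms set
\[
\langle F,F'\rangle=ab'+a'b-mm'/\delta .
\]
Let $z_0=([1:0],[1:0])\in\PP^1\times\PP^1$. Its $\Gamma$-orbit has $12/\delta$ points, with distinct first coordinates.

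\begin{lem}[Intersection Lemma]\label{lem:bezout}
If $F$, $F'$ are coprime forms and $m'\geq0$, then $\langle F,F'\rangle\geq0$. In case of equality, $F$ and $F'$ have no common zero outside the orbit of $z_0$.
\end{lem}
\begin{proof}
Give the local coordinates $x_2/x_1$ and $y_2/y_1$ the weights $1$ and $3$. The inequality $\wt F\le Md$ says that $F$ has weighted order at least $m/2$ at $z_0$. So the intersection multiplicity at each point of the orbit is at least $mm'/12$. The total intersection number is $ab'+a'b$.
\end{proof}

From the tables, equality holds for the following coprime pairs:
\begin{equation}\label{eq:disjoint}
\begin{aligned}
k=5,4:&\quad (q,r),\quad (q,[q,r]),\quad (r,[q,r]);\\
k=5:&\quad (f,p),\quad (f,[p,f]),\quad (g,q);\\
k=4:&\quad (f,q),\quad (f,[q,f]).
\end{aligned}
\end{equation}
Moreover $\langle s,s\rangle<0$ for each vertex form $s$. The values are $-10,-10,-4$ for $k=5$ and $-4,-2$ for $k=4$.

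\subsection{The Construction of the Charts}

Let $s$ be a vertex form of bidegree $(a_s,b_s)$, and set
\[
A_s=R^U[1/s]_0=\{\varphi\in\C[x,y][1/s]^\Gamma:\ \wt\varphi\le0\}.
\]
This ring is $\Z^2$-graded: if $F$ has type $(a,b;d)$, we give $F/s^d$ the \emph{weight} $w=d(a_s,b_s)-(a,b)$.

\begin{prop}\label{prop:chart}
The ring $A_s$ is the polynomial ring in $u_i=F_i/s^{d_i}$, $1\le i\le4$, where the forms $F_i\in R_{d_i}$ are as follows.
\[
\begin{array}{cc|l|l}
k&s&F_1,\dots,F_4&\text{weights }w_1,\dots,w_4\\ \hline
5&p&f,\ g,\ q,\ [p,f]&(1,1),\ (3,-1),\ (4,-2),\ (3,1)\\
5&q&g,\ r,\ p,\ [q,r]&(-1,1),\ (5,-1),\ (-4,2),\ (7,-1)\\
5&r&q,\ [r,h],\ [q,r],\ h&(-5,1),\ (6,0),\ (-3,1),\ (4,0)\\
4&q&f,\ r,\ [q,f],\ [q,r]&(1,1),\ (3,-1),\ (3,1),\ (5,-1)\\
4&r&q,\ h,\ [q,r],\ [r,h]&(-3,1),\ (4,0),\ (-1,1),\ (6,0)
\end{array}
\]
\end{prop}

The proof rests on the fact that in each row
\begin{equation}\label{eq:sum}
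w_1+w_2+w_3+w_4+(2,2)=\delta\,(a_s,b_s).
\end{equation}

\begin{proof}[Step 1: The Grading is Positive]
The number $\ell=\langle F,s\rangle-d\langle s,s\rangle$ is a linear function of the weight of $F/s^d$. A non-constant homogeneous element can be written with $d>0$ and $F$ coprime to $s$. Then $\ell>0$ by lemma~\ref{lem:bezout}. Thus $\ell$ is a non-negative grading of $A_s$ whose part of degree zero is $\C$.
\end{proof}

\begin{proof}[Step 2: The $u_i$ are Algebraically Independent]
In each row $F_1$ is simple and does not divide $F_2$, and $w_3,w_4$ are linearly independent. It suffices to find a point $z\in\PP^1\times\PP^1$ where $F_1$ and $F_2$ vanish while $s$, $F_3$ and $F_4$ do not. Indeed, a point of $\C^4$ above $z$ is then isolated in its fiber under $(u_1,\dots,u_4)$.

For $s\neq r$ take $z=([1:0],[0:1])$, which is not in the orbit of $z_0$. As $\lambda(\zeta)$ fixes $z$, a form vanishes there unless $a-3b\equiv Md \pmod N$. So $f$, $r$ and, for $k=5$, also $g$ vanish at $z$. The required non-vanishing follows from \eqref{eq:disjoint}.

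Let $s=r$. For $k=5$, take an element of order $4$ in $\Gamma$, and let $z$ be the fixed point where it multiplies $x$ by $i$ and $y$ by $-i$. Forms with $a-b\not\equiv0\pmod4$ vanish at $z$, in particular $q$ and $[r,h]$. For $k=4$, take an element of order $3$ and a fixed point $z$ where it multiplies $x$ and $y$ by the same root of unity. Forms with $a+b\not\equiv0\pmod3$ vanish at $z$, in particular $q$ and $h$. In both cases the order of the element does not divide $N$, so neither coordinate of $z$ is a vertex of the polyhedron. By \eqref{eq:disjoint}, $r$ and $[q,r]$ do not vanish at $z$.

It remains to see that $h$ and $[r,h]$ do not both vanish at $z$. Let $I(y)$ and $J(y)$ be the quadratic and cubic invariants of the binary quartic $r(\cdot,y)$. They are semi-invariants of degrees $8,12$ for $k=5$ and $4,6$ for $k=4$. Hence $I=0$. The discriminant is non-zero, so $J\neq0$, and $J$ vanishes only at the vertices. The classical syzygy of the quartic now reads $[r,h]^2=c_1h^3+c_2Jr^3$ with $c_1c_2\neq0$, and $Jr^3$ does not vanish at $z$.
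\end{proof}

\begin{proof}[Step 3: The Jacobian]
Let $\varphi_1,\dots,\varphi_4\in A_s$. Their Jacobian determinant $\Jac(\varphi)$ with respect to $(x,y)$ lies in $\C[x,y][1/s]^\Gamma$. The values of $\wt$ on the four variables add up to zero, so $\wt\Jac(\varphi)\le0$. The part with $\wt=0$ is the Jacobian of the corresponding parts of the $\varphi_i$. These parts are $\lambda$-invariant rational functions on $\C^4$, hence algebraically dependent. So $\wt\Jac(\varphi)<0$, and invariance under $\lambda(\zeta)$ improves this to $\wt\Jac(\varphi)\le-N$. Since $s^\delta$ is $\Gamma$-invariant with $\wt s^\delta=N$, we obtain
\[
\{\varphi_1,\dots,\varphi_4\}:=s^\delta\Jac(\varphi)\in A_s .
\]
By \eqref{eq:sum}, the element $c=\{u_1,\dots,u_4\}$ has weight zero. By steps 1 and 2 it is a non-zero constant.
\end{proof}

\begin{proof}[Step 4: End of the Proof]
By step 3, the commuting derivations
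\[
\partial/\partial u_i=c^{-1}\{u_1,\dots,u_{i-1},\,\cdot\,,u_{i+1},\dots,u_4\}
\]
preserve $A_s$. They lower $\ell$, so they are locally nilpotent. Taylor's formula shows that $A_s$ is the polynomial ring in the $u_i$ over their common kernel. This kernel is $\C$, because $A_s$ has transcendence degree $4$.
\end{proof}

\subsection{The Construction of $X_k$}

Let $R'\subset R$ be the smallest $G$-stable subalgebra containing the vertex forms, and $R''$ the smallest one containing all the forms in the tables. Both are finitely generated. We define
\[
X=X_k=\operatorname{Proj}R''.
\]
The following three paragraphs prove theorem~\ref{thm:six}.

\subsubsection{$X$ is covered by affine spaces}
We claim that $R''$ is integral over $R'$. Brackets and Hessians are transvectants, so they lie in any $G$-stable algebra containing their arguments. It is therefore enough to show that $f^2\in R'$ and, for $k=5$, that $g^2\in R'$.

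Write the vertex form with $b=1$ as $y_1P_1(x)+y_2P_2(x)$. Its transvectant $[P_1,P_2]\in R'_2$ is a non-zero invariant of degree $24$, respectively $12$. Thus it is a multiple of $f^2$. For $k=5$, the element $[p,q]/p^2\in A_p$ has weight $(6,-2)$, and $u_2^2$ is the only monomial of this weight. So $[p,q]$ is a non-zero multiple of $g^2$. The claim follows.

Hence $X$ is covered by the $G$-translates of the open sets $X_s=\{s\neq0\}$, where $s$ is a vertex form. In particular $H=\mathcal{O}(1)$ is a globally generated ample line bundle. Let $e_i^+$ and $e_i^-$ be the raising and lowering operators of the two factors, and put $v_i=(e_i^-s)/s$. The $e_i^+$ are commuting locally nilpotent derivations of $R[1/s]_0$, and $(e_i^+v_j)=\operatorname{diag}(a_s,b_s)$. Taylor's formula gives
\[
R[1/s]_0=A_s[v_1,v_2]=\C[u_1,\dots,u_4,v_1,v_2].
\]
All six generators lie in $R''[1/s]_0$. Therefore $X_s\cong U\times\operatorname{Spec}A_s\cong\C^6$, and $X$ is smooth.

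\subsubsection{$X$ has Picard number one and index $\delta$}
The function $\theta=s^{-\delta}$ lies in $\C[X_s]$ and generates the prime ideal $\{\wt<0\}$. Inverting it gives $\C[G][1/s]^\Gamma$. Thus $G/\Gamma$ is an open orbit in $X$. Each component of the complement is $G$-stable, hence meets some $X_s$, where it is the center of the valuation $-\wt$. So the complement is a prime divisor $D$, and $D\in|\delta H|$. As $\Pic(G/\Gamma)$ is finite, $X$ has Picard number one.

Since $X_s\cong\C^6$, the complement of $X_s$ is a prime divisor generating $\Pic X$. It is the divisor of $s$, because $s$ is square-free. Hence $\Pic X=\Z H$. At the origin of $X_s$, the torus $T$ acts on $H$ with weight $(a_s,b_s)$ and on the tangent space with weights $(2,0),(0,2),w_1,\dots,w_4$. By \eqref{eq:sum}, $-K_X=\delta H$.

\subsubsection{The degree and the Betti numbers}
For general $g_0\in G$, the curve $g_0\lambda(\tau)\Gamma$ has a limit in $X_s$ as $\tau\to\infty$. Along it, $\theta$ vanishes to first order in the parameter $\tau^{-N}$. So the limit is a smooth point of $D$, fixed by a conjugate of $\lambda$ which acts on the normal line with weight $\pm N$. Its orbit is open in $D$, since the wedge product of a basis of $\operatorname{Lie}G$ vanishes only to first order along $D\in|-K_X|$.

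Let $z$ be a $T$-fixed point. Its $G$-orbit meets some $X_s$, where $U$ acts freely. So in each factor of $G$, the identity component of the stabilizer of $z$ is $T_i$ or a Borel subgroup.

Suppose that both are tori. Then $T$ acts on a two-dimensional slice at $z$ with independent weights, and the two punctured axes lie in the open orbit of $D$. Hence each of the cocharacters $(1,3)$ and $(1,-3)$ acts on the slice with weights $0$ and $\pm N$. Their values at $\zeta$ then fix a common point of $G/\Gamma$. This is impossible, because $\Gamma$ projects injectively to the first factor.

If both are Borel subgroups, then $z$ is conjugate under the Weyl group to the origin of some $X_s$. If only the $i$-th is a Borel subgroup, then $T_i$ fixes a curve in $\operatorname{Spec}A_s$ pointwise. The table forces $i=2$ and $s=r$. So, up to the Weyl group, $z$ lies in the component $F$ of $X^{T_2}$ through the origin of $X_r$. The $T_2$-weights normal to $F$ are positive, so $H$ generates $\Pic F$. The $T_1$-weights tangent to $F$ at the origin are $2,4,6$, and the weight on $H$ is $4$. Thus $F$ has index $3$ and is the quadric in $\PP(V_4)$.

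This leaves one further Weyl orbit of fixed points. It contains a point with weight $(2,b_r)$ on $H$ and tangent weights
\[
(2,0),\ (0,2),\ (-2,0),\ (6,0),\ (c,1),\ (c',1),\qquad\text{where } c+c'=2\delta-6 .
\]
Evaluate all weights at $(1,\beta)$. For each of the chosen representatives of the Weyl orbits, let $\mu(\beta)$ be the weight on $H$ and $P(\beta)$ the product of the last four tangent weights. Set $\Phi_j=\sum\mu^j/P$. The localization formula says that
\[
\int_XH^j=\frac{\Phi_j(\beta)-\Phi_j(-\beta)}{2\beta}\qquad(j=0,6).
\]
In particular $\Phi_0$ is even. The chart $X_q$ contributes a pole at $\beta=2k-3$, and no other chart has a pole at $\pm(2k-3)$. So we may assume $c=\pm(2k-3)$. The positive sign would leave an unmatched pole at $-c'$. Hence $(c,c')=(3-2k,3)$. Now $H^6=\Phi_6'(0)$, which equals
\begin{align*}
k=5:&\quad -\frac{371293}{72}+\frac{142957629}{9800}+\frac{50176}{675}+\frac{3968}{1323}=9508,\\
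k=4:&\quad \frac{33614}{225}+\frac{6656}{27}+\frac{1408}{675}=398 .
\end{align*}
Counting the negative weights at the $16$, respectively $12$, fixed points for $\beta\gg0$ gives the Betti numbers \cite{BB}. \qed

\section{Lower bounds for the index}\label{sec:index}

We turn to the classification and release the notation of section~\ref{sec:six}.

\begin{assumption}\label{ass}
Let $X$ be a smooth projective variety of dimension $n\geq2$ and Picard number one, with a non-trivial action of a connected linear algebraic group.
\end{assumption}

Then $X$ is uniruled, hence Fano, rationally connected and simply connected. The ring $R=\bigoplus_d H^0(X,dH)$ is factorial. We replace groups by finite covers whenever convenient, so that they act on $R$. We shall use Wahl's theorem \cite{W}: if a non-zero vector field on $X$ vanishes on a divisor, then $X\cong\PP^n$.

\subsection{Orbits of Small Codimension}

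Let $K$ be a connected group whose generic orbits have codimension $q\geq1$. A suitable wedge product of $n-q$ vector fields from $\operatorname{Lie}K$ is a non-zero section of $\Omega^q_X(\iota H)$. Removing its divisorial zeros leaves a section of $\Omega^q_X(\nu H)$ for some $\nu=\nu(K)$. Since $X$ is rationally connected,
\[
1\le\nu(K)\le\iota .
\]
Suppose that $K$ has no non-trivial characters. Then the equation of any $K$-stable divisor is invariant. In particular, prime factors of invariants are invariant, and every element of $\C(X)^K$ is a quotient of coprime invariants.

The first lemma is a variant of Kempf's theorem on two-dimensional quotients \cite{Kem}.

\begin{lem}[Pencil Lemma]\label{lem:pencil}
Suppose that $K$ has no non-trivial characters and that $q=1$. Then $\C(X)^K=\C(\varphi)$, and the $K$-stable prime divisors are the supports of the members of the pencil defined by $\varphi$. Moreover $R^K=\C[f,g]$ with $\nu(K)=\deg f+\deg g$. In particular $\iota\geq2$.
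\end{lem}
\begin{proof}
The field $\C(X)^K$ is algebraically closed in $\C(X)$, and it is the function field of a rational curve. Write $\varphi=P/Q$ with coprime invariants. If $p$ and $p'$ are different invariant primes, then $p^{\deg p'}/p'^{\,\deg p}$ is a function of $\varphi$. So $\{p=0\}$ is the full support of a member, and every member is a multiple of a prime divisor.

The complement of the base locus is simply connected, and its fundamental group surjects onto that of the orbifold $\PP^1$ defined by the multiple members. So there are at most two multiple members. We may assume that $P=f^a$ and $Q=g^b$ with $f,g$ prime, and that all other members are reduced. Every invariant prime is then a polynomial in $f$ and $g$. The divisorial zeros of $P\,dQ-Q\,dP$ are given by $f^{a-1}g^{b-1}$, which yields the value of $\nu(K)$.
\end{proof}

\begin{lem}\label{lem:three}
Let $K'\lhd K$ be connected groups without non-trivial characters, with $K/K'\cong\Ga$. If their generic orbits have codimension $2$ and $1$ respectively, then $\iota\geq3$.
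\end{lem}
\begin{proof}
Otherwise $R^K=\C[f,g]$ with $f,g$ of degree one. A generator $\xi$ of $\operatorname{Lie}(K/K')$ acts on $R^{K'}$ as a non-zero locally nilpotent derivation of degree zero, with kernel $\C[f,g]$. Choose a homogeneous $z\in R^{K'}$ of minimal degree $j\geq1$ with $0\neq\xi z\in\C[f,g]$.

Consider $df\wedge dg\wedge dz$ on the punctured affine cone over $X$. Its contraction with $\xi$ is $(\xi z)\,df\wedge dg$, and $df\wedge dg$ has no divisorial zeros. So any divisorial zero of the $3$-form is a member of the pencil, say $\{g=0\}$. On this prime divisor $df\wedge dz=0$, so $z/f^j$ is a constant $c$ there. Then $z'=(z-cf^j)/g$ lies in $R^{K'}$ and $0\ne\xi z'=(\xi z)/g\in R^K$. This contradicts the minimality of $j$.

Thus the $3$-form has no divisorial zeros. Neither has its contraction with the Euler field, which is a section of $\Omega_X^2((2+j)H)$ defining the generic $K'$-orbits. Hence $\iota\geq\nu(K')=2+j\geq3$.
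\end{proof}

\begin{prop}\label{prop:solv}
Let a connected group $G$ act on $X$ with a dense orbit. Let $K_0\lhd G$ be connected without non-trivial characters, with $G/K_0$ solvable. If the generic $K_0$-orbits have codimension at least $2$, then $\iota\geq3$.
\end{prop}
\begin{proof}
Choose a chain $K_0\lhd K_1\lhd\dots\lhd K_l\lhd G$ with $K_i/K_{i-1}\cong\Ga$ and $G/K_l$ a torus. At each step the codimension of the generic orbits drops by at most one. If it drops below $2$, lemma~\ref{lem:three} applies.

Otherwise the open $G$-orbit maps equivariantly onto a torus of dimension at least $2$. It then carries two units which are multiplicatively independent modulo constants. So its complement contains at least three prime divisors. A non-zero wedge product of $n$ vector fields from $\operatorname{Lie}G$ is a section of $-K_X$ vanishing on all of them.
\end{proof}

Theorem~\ref{thm:solv} is the case $K_0=1$.

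\subsection{Actions of $SL_2$}

\begin{notation}
Let $SL_2$ act non-trivially on $X$, with diagonal torus $T$ and upper unitriangular subgroup $U$. For a component $F$ of $X^T$, let $m(F)$ be the sum of the tangent weights along $F$. The weight on $H|_F$ is then $m(F)/\iota$. Let $F_0$ be the unique component without negative weights. It is the one where $m$ is largest, and $m(F_0)>0$.
\end{notation}

\begin{lem}\label{lem:BB}
\begin{enumerate}
\item If $m(F)>0$, then the $SL_2$-orbits through $F$ have a tangent direction of weight $2$.
\item If $\dim F_0>0$, then $H$ generates $\Pic F_0$, and no component has exactly one negative weight.
\item If $F_0$ is a point, then exactly one component $F_1$ has a single negative weight $-w$, and $m(F_0)=m(F_1)+\iota w$.
\item Every section of $H|_{F_0}$ extends to an element of $R_1$ of weight $m(F_0)/\iota$.
\end{enumerate}
\end{lem}
\begin{proof}
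If (1) fails at a point of $F$, then the point is fixed by $SL_2$, or its orbit is $\PP^1$ with tangent weight $-2$. In the first case $m(F)=0$, and in the second $m(F)<0$ by ampleness.

For the rest we use \cite{BB}. The open cell is an affine bundle over $F_0$. Hence $\Pic X\to\Pic F_0$ is surjective, and the kernel is freely generated by the closures of the cells of codimension one. These cells belong to the components with a single negative weight. If $\dim F_0>0$, the kernel is zero. This gives (2), and (4) follows by pulling back to the open cell and extending.

If $F_0$ is a point, there is exactly one cell of codimension one. Its closure is the divisor of a section $s\in R_1$ of weight $m(F_0)/\iota$. Along $F_1$, the section $s$ vanishes to first order in the direction of weight $-w$. This gives (3) and (4).
\end{proof}

\begin{lem}\label{lem:finite}
If $n\geq4$ and $\iota\le2$, then the generic stabilizer of $SL_2$ is finite.
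\end{lem}
\begin{proof}
Otherwise it contains a conjugate of $U$ or of $T$. In the first case $X^U$ contains a divisor, contrary to Wahl's theorem. In the second case $SL_2\cdot F$ is dense for some component $F$ of $X^T$. The normal space at a general point of $F$ is then a quotient of $\mathfrak{sl}_2/\operatorname{Lie}T$. As $F$ is not a divisor, its normal weights are $2$ and $-2$. By lemma~\ref{lem:BB}, $F_0$ is a point with $m(F_0)=2\iota\le4$. But $F_0$ has $n\ge4$ positive weights, one of which is $2$.
\end{proof}

\subsection{Manifolds of Large Index}\label{sec:known}

We recall the classification for $n\in\{4,5\}$ and $\iota\geq n-2$, due to Kobayashi--Ochiai, Fujita and Mukai \cite{IP,Muk,BKM}. Apart from $\PP^n$, $Q^n$ and $W^n$, it consists of:
\begin{itemize}
\item weighted complete intersections and Gushel--Mukai varieties, all of degree at most $10$, whose automorphism groups are finite \cite{PS,DK};
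\item linear sections of the spinor tenfold, of $\Gr(2,6)$, of $\LG(3,6)$ and of the adjoint variety of $G_2$. These have index $n-2$ and degree $12$, $14$, $16$ and $18$.
\end{itemize}
In the second case $\Aut^0(X)$ is induced by automorphisms of the ambient homogeneous variety which preserve the linear subspace; see \cite{DM}.

\section{Models of dimension four}

\subsection{The Construction of the $X_\Lambda$}

\begin{example}\label{ex:cubics}
Write $\C^6=\C^3\otimes\C^2$, with a quadratic form on the first factor and a symplectic form on the second. Under $SO_3\times SL_2\subset Sp_6$, the space of linear forms on $\LG(3,6)\subset\PP^{13}$ is
\[
(V_4\otimes\C^2)\oplus\Sym^3\C^2 .
\]
A pencil $\Lambda\subset\Sym^3\C^2$ cuts out a fourfold $X_\Lambda$ on which $SO_3$ acts.

The dual variety of $\LG(3,6)$ is a quartic whose equation restricts to the discriminant on $\Sym^3\C^2$. If $\Lambda$ contains a cube, then $X_\Lambda$ is singular, since a cube defines a Schubert divisor with three-dimensional singular locus. Away from the cubes the discriminant surface is smooth. By biduality, $X_\Lambda$ is therefore smooth exactly when $\PP(\Lambda)$ meets the quartic in four distinct points. We only consider such pencils.
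\end{example}

\subsection{The Characterization of the Fourfolds with an Action of $SL_2$}

\begin{prop}\label{prop:four}
Under assumption~\ref{ass}, let $n=4$ and $\iota\le2$, and let $SL_2$ act non-trivially. Then $X\cong V^s_{18}$, or $X\cong X_\Lambda$ with the action of example~\ref{ex:cubics}.
\end{prop}

The proof is divided into three steps.

\begin{proof}[Step 1: The Unstable Locus]
By lemmas~\ref{lem:finite} and~\ref{lem:pencil}, we have $\iota=2$ and $R^{SL_2}=\C[f,g]$ with $f,g\in R_1$. By section~\ref{sec:known} and \cite{PZ}, it follows that $H^4\le18$, with equality only for $V^s_{18}$.

The unstable locus $Z=\{f=g=0\}$ has pure dimension $2$. By \cite{Kir}, it is the disjoint union of smooth strata, one for each component $F$ of $X^T$ with $m(F)>0$. The stratum of $F$ is a bundle over $\PP^1$, whose fiber is the cell of $F$ spanned by the non-positive weights. These cells have dimension at most one. Lemma~\ref{lem:BB} leaves two cases.
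\begin{itemize}
\item[(I)] The only component with $m>0$ is $F=F_0\cong\PP^1$. It has $H\cdot F=1$ and weights $0,2,a,b$.
\item[(II)] The components with $m>0$ are the points $F_0$ and $F=F_1$. The latter has weights $-w,2,a,b$.
\end{itemize}
In both cases $Z$ is smooth along $F$, with normal weights $0<a\le b$. Linearize the action at a point of $F$. On the plane with weights $a,b$, the sections $f$ and $g$ restrict to weighted homogeneous polynomials of degree $m(F)/2$ with an isolated common zero. Hence
\begin{equation}\label{eq:lcm}
2\operatorname{lcm}(a,b)\ \text{ divides }\ m(F).
\end{equation}

We shall apply the localization formula to $c_1(X)^2$, whose integral is zero, and to $c_1(X)^4=16H^4$. A component with $m=0$ has weights of both signs. It has dimension at most one, since otherwise it would be $F_1$. So it contributes to neither integral. The components with $m<0$ contribute the same as those with $m>0$.
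\end{proof}

\begin{proof}[Step 2: Case (II)]
Write $m_i=m(F_i)$, so that $m_1=2-w+a+b$ and $m_0=m_1+2w$. Condition \eqref{eq:lcm} gives $b\le a+2-w$. It leaves $(w,a,b)=(1,1,2)$ and $(w,a,b)=(2,a,a)$. Let $e$ be the product of the weights at $F_0$, an even integer. Localization gives
\[
\frac{m_0^2}{e}=\frac{m_1^2}{2wab},\qquad 16H^4=2\,\frac{m_0^2}{e}\,(m_0^2-m_1^2).
\]
In the first case $e=9$, which is not even. In the second case $m_0$ is even, $e=m_0^2$ and $H^4=m_0-2$. The inequality of the means gives $e\le2\bigl((m_0-2)/3\bigr)^3$, which forces $m_0\geq20$. So $H^4\geq18$, and step 1 applies.
\end{proof}

\begin{proof}[Step 3: Case (I)]
Here $m=m(F)=2+a+b$, and \eqref{eq:lcm} leaves $(a,b)=(1,1)$, $(1,3)$ and $(2,4)$. The normal bundle of $F$ has degree zero, and the orbits provide a trivial subbundle of weight $2$. The quotient splits into line bundles of weights $a,b$ and degrees $\alpha,-\alpha$. The contribution of $F$ to the integral of $c_1(X)^j$ is
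\[
\frac{m^j}{2ab}\Bigl(\frac{2j}{m}-\frac{\alpha}{a}+\frac{\alpha}{b}\Bigr).
\]
For $j=2$ we obtain $\alpha/a-\alpha/b=4/m$, which excludes $a=b$. For $j=4$ we then obtain $H^4=m^3/(4ab)$. If $(a,b)=(1,3)$, the degree is $18$, and step 1 applies.

If $(a,b)=(2,4)$, the degree is $16$. So $X$ is cut out of $\LG(3,6)$ by a pencil $\Lambda$ of linear forms, and $SL_2$ acts through $Sp_6$. The space $R_1$ has dimension $12$. Its highest weight $4$ occurs twice by lemma~\ref{lem:BB}(4), and it contains $f$ and $g$. Thus $R_1=2V_4\oplus2V_0$.

Let $\pm t_1,\pm t_2,\pm t_3$ be the weights on $\C^6$, with $t_1\ge t_2\ge t_3\ge0$. The highest weight of the $14$-dimensional module $R_1\oplus\Lambda$ is $t_1+t_2+t_3=4$. It occurs twice, so $t_3=0$. Hence $\C^6$ is $V_3\oplus2V_0$ or $2V_2$. In the first case the $14$-dimensional module is $2V_4\oplus V_3$, which has no invariants. So $\C^6=V_2\otimes\C^2$ and $\Lambda\subset\Sym^3\C^2$.
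\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:four}, and of theorem~\ref{thm:class} for $n=4$]
The list in theorem~\ref{thm:four} follows from proposition~\ref{prop:four} and section~\ref{sec:known}. The group $\Aut^0(X_\Lambda)$ fixes four points of $\PP(\Lambda)$, hence all of them. So it is induced by a subgroup of $SL_3$, the connected stabilizer of a smooth hyperplane section. This subgroup contains the maximal connected subgroup $SO_3$. It is not $SL_3$, because $SL_2\subset SL_3$ acts on $\C^6$ as $2V_1\oplus2V_0$, contrary to proposition~\ref{prop:four}. This proves theorem~\ref{thm:four} and shows that $X_\Lambda$ is not quasihomogeneous.

Finally, a quasihomogeneous fourfold with solvable $\Aut^0$ would have $\iota\geq3$ by theorem~\ref{thm:solv}, and section~\ref{sec:known} applies.
\end{proof}

\section{Models of dimension five}

\subsection{The Exclusion of Small Index}

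\begin{prop}\label{prop:five}
Under assumption~\ref{ass}, if $n=5$ and $X$ is quasihomogeneous, then $\iota\geq3$.
\end{prop}

Suppose that $\iota\le2$. Let a connected group $G$ act with finite kernel and open orbit $O$, and let $S\subset G$ be a maximal semi-simple subgroup. We reach a contradiction in six steps.

\begin{proof}[Step 1: The Semi-simple Part]
We show that $S$ contains no subgroup $S_1\times S_2$ locally isomorphic to $SL_2\times SL_2$. Suppose that it does. By lemma~\ref{lem:finite}, the generic stabilizer meets each factor in a finite group. So the generic orbits of $S_1\times S_2$ have dimension $5$, $4$ or $3$.

In dimension $5$, let $B_2\subset S_2$ be a Borel subgroup. It has a dense orbit in every two-dimensional homogeneous space of $S_2$. So $S_1\times B_2$ has a dense orbit in $X$, contrary to proposition~\ref{prop:solv}.

In dimension $4$, the generic stabilizer projects onto a Borel subgroup of $S_2$. This gives a rational map $X\dashrightarrow\PP^1$ which is $S_1$-invariant and $S_2$-equivariant. Let $U_2\subset S_2$ be maximal unipotent. The generic orbits of $S_1\times U_2$ are dense in those of $S_1\times S_2$. By lemma~\ref{lem:pencil}, the two groups stabilize the same divisors. But the fiber over the $U_2$-fixed point of $\PP^1$ is stable under the first group only.

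In dimension $3$, the generic stabilizer is locally conjugate to the diagonal. The diagonal $SL_2$ then acts on the generic orbits by conjugation, contrary to lemma~\ref{lem:finite}.

Hence $S$ is trivial, or locally isomorphic to $SL_2$ or $SL_3$.
\end{proof}

\begin{proof}[Step 2: Reduction to $SL_2\ltimes V_j$]
The quotient of $O$ by the radical of $G$ is a homogeneous space $S/L$. By theorem~\ref{thm:solv}, a Borel subgroup of $S$ has no dense orbit in $S/L$. So $S$ is not trivial, and $L$ is finite if $S=SL_2$.

Let $S=SL_3$. Then $\dim L\geq3$, and $L$ has no dense orbit in the flag variety. This excludes subgroups containing $SL_2$ or $SO_3$. So $L^0=T'\ltimes U'$ lies in a Borel subgroup, and the positive roots occurring in the quotient by $\operatorname{Lie}U'$ must be linearly dependent on $T'$. Inspection of the three positive roots shows that $L^0$ is the radical of a maximal parabolic subgroup $P$. Thus $O=S/L$ fibers over $\PP^2$, and the Levi subgroup $SL_2\subset P$ is transitive on a fiber. The subgroup $SL_2\ltimes V_1$ of the opposite parabolic therefore has a dense orbit, and we replace $G$ by it.

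So we may assume that $S=SL_2$ and that $L$ is finite. The orbits of the radical in $O$ are then surfaces transversal to the $S$-orbits. By proposition~\ref{prop:solv}, $S$ is not normal, so it acts non-trivially on the unipotent radical. Take the last term of the lower central series of its Lie algebra on which $S$ acts non-trivially. Let $V\cong V_j$, $j\geq1$, be a submodule of this term. Then $[V,V]$ commutes with $S$. A non-zero element of $[V,V]$ would give subgroups $S\lhd S\times\Ga$ as in lemma~\ref{lem:three}. So $V$ is abelian.

By Wahl's theorem, the vector fields in $V$ are not all generically proportional. Hence $V$ has two-dimensional generic orbits, and we may assume that $G=SL_2\ltimes V$.
\end{proof}

Now $O$ is a vector bundle of rank two over $SL_2/\Gamma$, where $\Gamma\subset SL_2$ is finite. It is affine and has only constant units. So its complement is a prime divisor $D=\{t=0\}\in|\delta H|$, and
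\[
\Z/\delta=\Pic O=\Hom(\Gamma,\C^*),\qquad \delta\le\iota .
\]
For $\varphi\in\C[O]$ let $\deg\varphi$ be the order of the pole along $D$. It is positive unless $\varphi$ is constant. The functions invariant under $U\ltimes V$ form the ring $\C[x_1,x_2]^\Gamma$. If $j=1$, then $O=V\times SL_2/\Gamma$, and we write $v=(v_1,v_2):O\to V$ for the projection.

\begin{proof}[Step 3: $\Gamma$ is Binary Icosahedral, $\delta=1$ and $\iota=2$]
Suppose first that $\Gamma=1$, so that $\delta=1$. Choose the basis $x_1,x_2$ such that $\alpha=\deg x_1$ is minimal among the non-zero linear forms, and set $\beta=\deg x_2$. The function $x_1^\beta/x_2^\alpha$ is not constant on $D$. If $\alpha\neq\beta$, this is because its $T$-weight is non-zero; if $\alpha=\beta$, it follows from minimality. So $dx_1\wedge dx_2$ has a pole of order exactly $\alpha+\beta+1$ along $D$. It has no zeros on $O$, and therefore $\nu(U\ltimes V)\geq3$. Hence $\Gamma\neq1$.

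Suppose next that $\delta=\iota$. Every wedge product of five vector fields from $\operatorname{Lie}G$ is then a constant multiple of $t$. So the isotropy algebra is constant on $O$, hence zero, and $j=1$. The wedge product of a basis vanishes to first order along $D$. Consequently some $\xi=(A,b)\in\mathfrak{sl}_2\ltimes V$ vanishes at a general point of $D$ and acts on the normal line with eigenvalue $1$.

Let $l\geq1$ be the order of the pole of $v$. Comparing leading terms in $\xi v=Av+b$ shows that $A$ has eigenvalues $\pm l$. Thus $\xi$ is conjugate to $\operatorname{diag}(l,-l)$, and $\exp(2\pi i\xi)=1$. A small loop around $D$ is therefore the image of a closed loop in the simply connected group $G$. But this loop normally generates $\pi_1(O)=\Gamma$, as $X$ is simply connected. This contradicts $\Gamma\neq1$.

So $\delta=1$ and $\iota=2$, and $\Gamma$ is a non-trivial perfect group.
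\end{proof}

\begin{proof}[Step 4: $R_1^V\neq\C t$]
Let $j\geq2$. The wedge products of pairs of vector fields in $V$ define elements of $R^V_{\iota-\nu(V)}$, and $\iota-\nu(V)\le1$. They are not all proportional, for otherwise the generic stabilizer in $V$ would be a fixed non-zero subspace. This proves the claim.

Let $j=1$ and suppose that $R_1^V=\C t$. Set $E=t^{-1}R_1\subset\C[SL_2/\Gamma][v_1,v_2]$. This space is stable under $\partial/\partial v_1$ and $\partial/\partial v_2$. So the coefficients of the terms of top degree in $v$ of its elements are constants.

If $E$ contained an element of degree at least $2$ in $v$, it would contain a copy of $V_2$ with the quadratic forms in $v$ as leading terms. The non-trivial summands of $\C[SL_2/\Gamma]$ have highest weight at least $12$, so this copy has no terms of lower degree. Then $v_1^2\in E$, although $\deg v_1^2\geq2$. Hence $E\subset V_0\oplus V_1$ as an $SL_2$-module.

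On the other hand, $F_0$ has codimension at least $2$ by Wahl's theorem, so $m(F_0)\geq3$. It is rationally connected with Picard group generated by $H$. So it is a point or a Fano manifold of dimension at most $3$, and $H^0(F_0,H)\neq0$ by Riemann--Roch. By lemma~\ref{lem:BB}(4), $R_1$ has a weight greater than $1$, a contradiction.
\end{proof}

\begin{proof}[Step 5: The Map to $V^S_{22}$]
Let $f_{12},f_{20},f_{30}$ be Klein's invariants, and $\alpha,\beta,\gamma$ the orders of their poles. The form $dx_1\wedge dx_2$ has a pole along $D$, and $d\varphi\wedge d\psi$ has a pole of order at most $\deg\varphi+\deg\psi+1$. So the Jacobian of two invariants satisfies $\deg[\varphi,\psi]\le\deg\varphi+\deg\psi$. Up to non-zero constants,
\[
[f_{12},f_{20}]=f_{30},\qquad [f_{12},f_{30}]=f_{20}^2,\qquad [f_{20},f_{30}]=f_{12}^4 .
\]
Therefore
\[
\gamma\le\alpha+\beta,\qquad 2\beta\le\alpha+\gamma,\qquad 4\alpha\le\beta+\gamma .
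\]
By step 4, some invariant binary form has a simple pole. It is irreducible in $\C[x_1,x_2]^\Gamma$, so it is $f_{12}$, $f_{20}$, $f_{30}$ or of the form $f_{20}^3+cf_{12}^5$. The inequalities exclude $\beta=1$ and $\gamma=1$. In the last case, the bracket with $f_{12}$ gives $2\beta+\gamma\le1+\alpha$, which is also excluded. So $\alpha=1$.

The section $t$ and the module generated by $tf_{12}$ thus form a subsystem of $|H|$ without fixed components. It defines an equivariant rational map $\pi:X\dashrightarrow Y=V^S_{22}\subset\PP^{13}$ onto the anticanonically embedded Mukai--Umemura threefold \cite{MU}. On $O$, this map is the projection to $SL_2/\Gamma$.
\end{proof}

\begin{proof}[Step 6: End of the Proof]
Take a covering family of rational curves of minimal degree on $X$, with general member $C$. As $X\not\cong\PP^5$, we have $-K_X\cdot C\le5$ by \cite{CMS}, so $H\cdot C\le2$. The curve $C$ avoids the base locus of $\pi$. Since $Y$ has index one, a general point of $Y$ lies on no line and on finitely many conics. So $H\cdot C=2$, and $\pi$ maps $C$ isomorphically onto a conic.

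Let $x\in X$ be general and $y=\pi(x)$. The curves of the family through $x$ form a complete family of pure dimension $2$. By the finiteness of the tangent map \cite{K02}, their tangent directions form a subvariety $\mathcal{C}_x\subset\PP(T_xX)$ of pure dimension $2$. Each component lies in the plane $\PP(d\pi^{-1}T_yc)$ for some conic $c$ through $y$, and so equals this plane.

The stabilizer of $x$ permutes these planes, and $\Gamma$ acts irreducibly on $T_yY$. So there are at least two planes, and both contain the line $\PP(\ker d\pi)$. However, if $\mathcal{C}_x$ is a union of linear subspaces for general $x$, then its components are disjoint by a result of Hwang \cite[prop.~2.2]{Hw}; see also \cite[sect.~2]{ADK}. This contradiction proves proposition~\ref{prop:five}.
\end{proof}

\subsection{The Remaining Cases}

By proposition~\ref{prop:five} and section~\ref{sec:known}, the following statement completes the proof of theorem~\ref{thm:class}.

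\begin{prop}
If $X$ is a smooth five-dimensional linear section of $\Gr(2,6)$ or of the spinor tenfold, then $\dim\Aut(X)\le4$.
\end{prop}
\begin{proof}
Let $\Lambda$ be the space of linear forms defining $X$. We bound the dimension of its stabilizer.

\emph{Sections of $\Gr(2,6)$.} Here $\Lambda$ is a net of skew forms on $\C^6$. Since $X$ is smooth, $\Lambda$ contains no form of rank $2$ and is transversal to the Pfaffian hypersurface. The cokernel $\mathcal{E}$ of the associated map $\mathcal{O}(-2)^6\to\mathcal{O}(-1)^6$ on $\PP(\Lambda)$ is therefore a bundle of rank two on a smooth plane cubic. It has no cohomology, so it is semistable and $\dim\operatorname{End}\mathcal{E}\le4$.

The connected stabilizer of $\Lambda$ in $PGL_6$ preserves the cubic, so it acts trivially on $\PP(\Lambda)$. Its elements lift to matrices which fix each form in $\Lambda$. The group of these matrices embeds in $\Aut\mathcal{E}$, because $H^0(\mathcal{E}(1))=\C^6$.

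\emph{Sections of the spinor tenfold.} Here $\Lambda$ is a five-dimensional subspace of a half-spin module. A point of the dual spinor variety $\Sigma^\vee$ defines a hyperplane section which is singular along a $\PP^4$. So $\PP(\Lambda)\cap\Sigma^\vee=\emptyset$. As $\Sigma^\vee$ has codimension $5$, this says that its Chow form does not vanish at $\Lambda$.

The subspaces with this property form an affine variety. In it, the closure of each $Spin_{10}$-orbit contains a closed orbit, whose stabilizer is reductive and of at least the same dimension. A reductive group of rank at most one has dimension at most $3$. It is therefore enough to show that a torus $T'\subset Spin_{10}$ stabilizing such a subspace $\Lambda$ has dimension at most one.

The Chow form is invariant, so $T'$ acts trivially on $\det\Lambda$. Restricting the homogeneous coordinate ring of $\Sigma^\vee$ to $\Lambda$ gives an Artinian Gorenstein ring with Hilbert function $1,5,5,1$. The torus acts on its socle by a power of $\det\Lambda$, hence trivially. So the part of degree two is isomorphic to $\Lambda$. The quadrics through $\Sigma^\vee$ form the vector representation $\C^{10}$, and we obtain
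\[
\Sym^2\Lambda^*\cong\C^{10}\oplus\Lambda
\]
as $T'$-modules. Since $\C^{10}$ is self-dual, so is $\Sym^2(\Lambda\oplus\C)$.

Let $p_i$ be the $i$-th power sum of the weights of $\Lambda$. If $i$ were the least odd number with $p_i\neq0$, the $i$-th power sum for $\Sym^2(\Lambda\oplus\C)$ would be $(6+2^{i-1})p_i\neq0$, contrary to self-duality. So the weights of $\Lambda$ have the form $0,\pm a,\pm b$, and those of $\C^{10}$ are
\[
\pm2a,\quad\pm2b,\quad\pm(a+b),\quad\pm(a-b),\quad0,\quad0 .
\]
The weights of the half-spin module are then $\pm a$, $\pm b$, $\pm2a\pm b$ and $\pm a\pm2b$. One of them is zero, because $\Lambda$ is a submodule. So $a$ and $b$ are linearly dependent. As $T'$ acts on $\C^{10}$ with finite kernel, $\dim T'\le1$.
\end{proof}

\end{document}
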